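\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{IntroTheorem}{Theorem}
\newtheorem{IntroCor}[IntroTheorem]{Corollary}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\C}{{\mathbb C}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{Toric polar Cremona transformations beyond polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graf von Bothmer, Ranestad, and Sottile found the three families of polynomials whose
toric polar map is a Cremona transformation of the plane. We remove the hypothesis that
the function is a polynomial. The analytic functions of two variables with birational
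toric polar map form exactly seven families, six of which contain rational functions.
Every family contains series with non negative coefficients, and so gives blending
functions with linear precision. The result also determines the surfaces of maximum
likelihood degree one in $(\C^\times)^3$ whose Newton polytope has lattice width one.
\end{abstract}
\maketitle

\section*{Introduction}

The Bernstein polynomials of geometric modeling come from the terms of $(1+x)^a$. The
Poisson basis and the Bernstein bases of negative degree~\cite{Go,MG} come in the same way
from $e^x$ and $(1-x)^{-a}$. In all three cases the normalized terms reproduce linear
functions after a birational change of parameter. For surfaces this property has been
studied for Krasauskas's toric patches~\cite{Kr}, which come from polynomials.
Garcia-Puente and Sottile~\cite{GS} translated it into a condition on logarithmic
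derivatives, and that condition makes sense for any function.

Let $F$ be a non zero holomorphic function on a connected open subset of the torus
$T=(\C^\times)^2$. Its {\sl toric polar map} is
\[
  \varphi_F\ \colon\ (x,y)\ \longmapsto\ (u,v)\ :=\
  \Bigl(\frac{xF_x}{F},\ \frac{yF_y}{F}\Bigr)\,.
\]
We say that $F$ defines a {\sl toric polar Cremona transformation} if $u$ and $v$ are
rational functions which generate the field $\C(x,y)$. If $F$ is obtained from a ternary
form $\widehat F$ of degree $e$ by setting $z=1$, then
$[x\widehat F_x:y\widehat F_y:z\widehat F_z]=[u:v:e-u-v]$, so for polynomials this is the
notion of Graf von Bothmer, Ranestad, and Sottile~\cite{BRS}. They classified these
polynomials in the plane.

Later work has also concerned polynomials. For a polynomial, the degree of $\varphi_F$ is
a signed Euler characteristic, and so does not depend on the multiplicities of the
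factors. This is due to Fassarella, Medeiros, and Salom\~ao~\cite{FMS}, building on
Huh~\cite{Huh13}. Polynomials in more variables are studied in~\cite{CC,DDPS,DLL,FMS}. We
give the classification in the plane with no hypothesis on $F$.\medskip

\noindent{\bf Definition.}
Two functions are {\sl equivalent} if one is obtained from the other by a sequence of
invertible monomial substitutions, scalings of the variables, analytic continuations, and
multiplications by $\kappa x^\lambda y^\mu$ with $\kappa\in\C^\times$ and
$\lambda,\mu\in\C$.

\begin{IntroTheorem}\label{T:main}
A holomorphic function of two variables defines a toric polar Cremona transformation if
and only if it is equivalent to one of the following, where $a,b\in\C$ and $d\in\Z$.
\begin{enumerate}
 \item $(1+x)^a(1+y)^b$ with $ab\neq0$,\smallskip
 \item $(1+x)^a\bigl((1+x)^d+y\bigr)^b$ with $b\neq0$ and $d\geq1$,\smallskip
 \item $\bigl(1+x^2+y^2-2(x+y+xy)\bigr)^a$ with $a\neq0$,\smallskip
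 \item $\dfrac{(1+x)^a(1+y)^b}{(1-xy)^{a+b}}$ with $ab(a+b)\neq0$,\smallskip
 \item $\Bigl(\dfrac{1+x+y}{1-4xy}\Bigr)^a$ with $a\neq0$,\smallskip
 \item $\Bigl(\dfrac{4x+y}{(1-x)^2-y}\Bigr)^a$ with $a\neq0$, or\smallskip
 \item $(1+x)^a\exp\bigl(y(1+x)^d\bigr)$ with $(a,d)\neq(0,0)$.
\end{enumerate}
Functions from different families are not equivalent.
\end{IntroTheorem}

The rational functions in the list are those of (1)--(6) with integer exponents. In
(4)--(6) the exponents of the irreducible factors sum to zero, so polynomials occur only
in (1)--(3). This recovers the main theorem of~\cite{BRS}, which our proof does not use.

The families (4)--(6) cannot be found by changing the exponents in a polynomial solution.
For each of them the complement in $T$ of the zeros and poles has Euler characteristic
$2$. By~\cite{FMS}, every polynomial with the same factors has a toric polar map of degree
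$2$. The degree drops because the exponents cancel at a singular point.

The {\sl logarithmic Gauss map} of a surface $G=0$ in $(\C^\times)^3$ is
$[xG_x:yG_y:zG_z]$, and its degree is the {\sl maximum likelihood degree} of the surface.
Kapranov~\cite{Ka} and Huh~\cite{Huh14} characterized degree one in terms of
$A$-discriminants and Horn parameterizations. For lattice width one we obtain a list.

\begin{IntroCor}\label{C:width}
An irreducible surface in $(\C^\times)^3$ whose Newton polytope has lattice width one has
maximum likelihood degree one if and only if, after a monomial substitution and a scaling,
it has equation $z=F(x,y)$ with $F$ as in Theorem~$\ref{T:main}(1)$--$(6)$ and all
exponents integers.
\end{IntroCor}

Indeed, width one means that in suitable monomial coordinates the equation is linear in
$z$, and the logarithmic Gauss map of $z=F(x,y)$ is $[u:v:-1]$.

Only (1) and (2) give toric patches with finitely many blending functions~\cite{BRS}. This
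changes when infinitely many are allowed.

\begin{IntroCor}\label{C:patches}
A toric surface patch, finite or infinite, has birational linear precision if and only if
its generating function is equivalent to one in Theorem~$\ref{T:main}$. All seven families
occur.
\end{IntroCor}

In Section~\ref{S:examples} we define these patches, invert the toric polar map of each
function in the list, and deduce Corollary~\ref{C:patches}. Section~\ref{S:proof} reduces
Theorem~\ref{T:main} to products of powers of polynomials, and derives it from two
statements about the curve defined by the factors. The first says that exponents must
cancel at singular points, and is proved in Section~\ref{S:singular}. The second says that
every factor is smooth, and is proved in Section~\ref{S:real}. We do not obtain a
classification in three or more variables. Section~\ref{S:more} gives examples there, one
of which shows that the planar restrictions fail.

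As in~\cite{BRS}, we resolve base points, but we do so for the inverse of $\varphi_F$.
That inverse is a product of linear functions, which is the idea behind the theorems of
Kapranov and Huh. The remaining arguments use the real points of a rational curve and
Chebyshev polynomials.\medskip

\noindent{\bf Notation.}
A {\sl binomial curve} in $T$ is a curve $x^\alpha y^\gamma=c$ with $\alpha,\gamma$
coprime integers. The {\sl direction} of a tangent line
$\alpha\,\dd x/x+\gamma\,\dd y/y=0$ is $[\alpha:\gamma]\in\P^1$. A binomial curve has the
same direction at every point. Distinct binomial curves meet in
$|\alpha\gamma'-\alpha'\gamma|$ points.

\section{Linear precision and infinite patches}\label{S:examples}

Let $w_{ij}\geq0$, for $(i,j)\in\Z^2$, be weights, not all zero, whose {\sl generating
function} $F=\sum w_{ij}x^iy^j$ converges on a non empty open subset of $\R_{>0}^2$. The
{\sl toric patch} with these weights has blending functions $B_{ij}=w_{ij}x^iy^j/F$. Its
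tautological map $\sum (i,j)B_{ij}$ is $\varphi_F$. Thus the blending functions reproduce
linear functions when $u,v$ are taken as parameters. We say that the patch has {\sl
birational linear precision} if this change of parameters is birational. For a finite
patch $\varphi_F$ is always rational, and this is the rational linear precision
of~\cite{GS}.

An equivalence changes $\varphi_F$ by an automorphism of $T$ and an affine automorphism of
$\C^2$. Replacing $F$ by $F^a$ multiplies $\varphi_F$ by $a$. The next four examples
therefore prove that the condition in Theorem~\ref{T:main} is sufficient.

\begin{example}[Families (1), (2), and (7)]
For $F=(1+x)^a((1+x)^d+y)^b$, where $d=0$ gives (1), we have
\[
  u\ =\ \bigl(a+d(b-v)\bigr)\frac{x}{1+x}\,,\qquad v\ =\ \frac{by}{(1+x)^d+y}\,.
\]
For (7) we have $u=(a+dv)x/(1+x)$ and $v=y(1+x)^d$. In each case the coefficient of
$x/(1+x)$ is not identically zero. The first equation gives $x$ as a rational function of
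$u$ and $v$, and then the second gives $y$.
\end{example}

\begin{example}[The conic]
For (3) with $a=1$,
\begin{align*}
  Fu&=2x(x-y-1)\,, & F\cdot(u+v-1)&=(x-y-1)(x-y+1)\,,\\
  F\cdot(u-1)&=(x-y+1)(x+y-1)\,, & F\cdot(u+v-2)&=2(x+y-1)\,.
\end{align*}
Hence $x=u(u-1)/\bigl((u+v-1)(u+v-2)\bigr)$, and $y$ is given by the symmetric formula.
\end{example}

\begin{example}[Three concurrent binomial curves]
For (4), put $A=a+(a+b)y+bxy$ and $B=b+(a+b)x+axy$. Then
\[
  (u,\ u+b)=\frac{(xA,\ B)}{(1+x)(1-xy)}\,,\qquad
  (v-u+a,\ u-v+b)=\frac{(A,\ B)}{(1+x)(1+y)}\,.
\]
With the symmetric identities, these give
\[
  x\ =\ \frac{u\,(u-v+b)}{(u+b)(v-u+a)}\,,\qquad
  y\ =\ \frac{v\,(v-u+a)}{(v+a)(u-v+b)}\,.
\]
\end{example}

\begin{example}[Two tangent curves]
For (5) with $a=1$, put $P=1+x+y$, $Q=1-4xy$, $A=1+2y$, and $B=1+2x$. Then
\[
  (u,\ v,\ 1+u+v)=\frac{(xA^2,\ yB^2,\ AB)}{PQ}\,,\qquad
  (1-u+v,\ 1+u-v)=\frac{(A,\ B)}{P}\,,
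\]
so that
\[
  x\ =\ \frac{u\,(1+u-v)}{(1+u+v)(1-u+v)}\,,\qquad
  y\ =\ \frac{v\,(1-u+v)}{(1+u+v)(1+u-v)}\,.
\]
For (6) with $a=1$, put $P=4x+y$, $Q=(1-x)^2-y$, $A=2(1-x)-y$, and $B=2x(1-x)+y$. Then
$(u+v+1,\ u+v-1)=(A,B)/Q$ and
\[
  (u,\ u+2v,\ v,\ v+1)\ =\
  \frac{\bigl(2x(1+x)A,\ \,2(1+x)B,\ \,y(1+x)^2,\ \,AB\bigr)}{PQ}\,,
\]
so that
\[
  x\ =\ \frac{u\,(u+v-1)}{(u+2v)(u+v+1)}\,,\qquad
  y\ =\ \frac{4v\,(v+1)(u+v-1)}{(u+2v)^2(u+v+1)}\,.
\]
\end{example}

\begin{proof}[Proof of Corollary~$\ref{C:patches}$]
The first statement is a case of Theorem~\ref{T:main}. Outside family (3), the Taylor
series at the origin has non negative coefficients whenever the parameters are positive
integers. In (3) take $a<0$ and put $x=s^2$, $y=t^2$. The quadric becomes
$(1-(s+t)^2)(1-(s-t)^2)$, and so
\[
  \log F\ =\ |a|\sum_{k\geq1}\frac{(s+t)^{2k}+(s-t)^{2k}}{k}\,.
\]
This is a series in $x$ and $y$ with non negative coefficients, and hence so is $F$.
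\end{proof}

\section{Toric polar Cremona transformations}\label{S:proof}

\subsection{The inverse map}
In this subsection $F$ is a function of any number $n$ of variables which defines a toric
polar Cremona transformation. That is, the functions $u_i=x_iF_{x_i}/F$ generate
$\C(x_1,\dots,x_n)$. The first lemma is an affine form of the Horn
parameterization~\cite{Huh14,Ka}.

\begin{lemma}\label{L:Horn}
There are affine functions $\ell_j=\langle b_j,u\rangle+c_j$ defining distinct
hyperplanes, with $b_j\in\Z^n\smallsetminus\{0\}$, and constants $\kappa_i\neq0$, such
that
\begin{equation}\label{E:Horn}
  x_i\ =\ \kappa_i\prod_j\ell_j^{\,b_{ji}}\,,\qquad i=1,\dots,n\,.
\end{equation}
With $\sigma:=\sum_jb_j$, we have
\begin{equation}\label{E:dlog}
  \frac{\dd F}{F}\ =\ \sum_iu_i\frac{\dd x_i}{x_i}\ =\
  \dd\langle\sigma,u\rangle-\sum_jc_j\frac{\dd\ell_j}{\ell_j}\,.
\end{equation}
\end{lemma}

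\begin{proof}
As $\dd F/F$ is closed, $\sum\dd u_i\wedge\dd x_i/x_i=0$. Let $g\in\C[u]$ be irreducible,
and let $b$ be the vector of orders of $x_1,\dots,x_n$ along $g=0$. The residue of this
two-form along $g=0$ is, up to sign, the restriction of $\dd\langle b,u\rangle$. So
$\langle b,u\rangle$ is constant on $g=0$. If $b\neq0$, then $g$ is therefore proportional
to $\langle b,u\rangle+c$ for some $c$, which proves~\eqref{E:Horn}. Substituting gives
$\sum_iu_i\,\dd x_i/x_i=\sum_j(\ell_j-c_j)\,\dd\ell_j/\ell_j$.
\end{proof}

Call $F$ a {\sl product of powers} if $F=\prod G_k^{a_k}$, where $a_k\in\C^\times$ and the
$G_k$ are pairwise coprime irreducible polynomials that are not monomials.

\begin{proposition}\label{P:exp}
If $\sigma=0$, then $F$ is equivalent to a product of powers. If $\sigma\neq0$, then $F$
is equivalent to $F_0\exp(x_nR)$, where $F_0$ is a product of powers, $R$ is a non zero
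rational function, and neither involves $x_n$.
\end{proposition}

\begin{proof}
After a monomial substitution, $\sigma=(0,\dots,0,s)$ with $s\geq0$. Write $y=x_n$ and
$v=u_n$. Factor each $\ell_j$ as a rational function of $x$ and integrate~\eqref{E:dlog}.
Multiplying $F$ by a monomial with complex exponents only translates $u$, so we may assume
that $F=e^{sv}\prod G_k^{a_k}$. This settles the case $s=0$. If $s>0$, apply
$y\partial_y\log$ to get
\[
  v\ =\ s\,y\,\partial_yv+\sum_ka_k\frac{y\,\partial_yG_k}{G_k}\,.
\]
View both sides as functions of $y$ over the algebraic closure of
$\C(x_1,\dots,x_{n-1})$. The sum has a simple pole at each root of each $G_k$, and these
roots are distinct and non zero. A pole of $v$ of order $m\geq1$ at $y_0\neq0$ would give
a pole of order $m+1$ on the right. Thus $v$ is a Laurent polynomial in $y$, and then no
$G_k$ involves $y$. The equation becomes $v=s\,y\,\partial_yv$. As $v\neq0$ and $s$ is a
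positive integer, $s=1$ and $v=yR$.
\end{proof}

\subsection{Products of powers}\label{SS:setup}
Now let $n=2$, $\sigma=0$, and $F=\prod G_k^{a_k}$. Let $C\subset T$ be the curve
$\prod G_k=0$, and call $a_k$ the {\sl exponent} of the component $G_k=0$. Let $L$ be the
line at infinity of the $(u,v)$-plane, with homogeneous coordinates $[u:v]$.

Add up the vectors $b_j$ in each class of parallel lines $\ell_j=0$, and let
$\beta_1,\dots,\beta_r$ be those sums that are not zero. They are pairwise independent and
sum to zero, so $r=0$ or $r\geq3$. Put $t_i=\beta_{i1}u+\beta_{i2}v$. Since $\sigma=0$,
the map~\eqref{E:Horn} restricts to $L$ as
\begin{equation}\label{E:h}
  h\ \colon\ L^\circ\ \longrightarrow\ T\,,\qquad
  h\ =\ \Bigl(\kappa_1'\prod_it_i^{\beta_{i1}},\ \kappa_2'\prod_it_i^{\beta_{i2}}\Bigr)\,.
\end{equation}
Here $L^\circ$ is the complement of the $r$ points $t_i=0$, which we call {\sl punctures}.
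They are rational points of $L$.

Let $p\in C$. The {\sl weight} of a tangent line to $C$ at $p$ is the sum, over the
branches with that tangent, of multiplicity times exponent. Let $E_p$ be the exceptional
curve of the blowup of $p$. We prove the following in Section~\ref{S:singular}.

\begin{theorem}\label{T:singular}
\mbox{}
\begin{enumerate}
\item[(a)] If $r=0$, then every component of $C$ is binomial. If $r>0$, then exactly one
component $Z$ is not binomial, and $h\colon L^\circ\to Z$ is its normalization.
\item[(b)] Let $p$ be a singular point of $C$ at which some tangent line has non zero
weight. Then $\varphi_F$ maps $E_p$ isomorphically onto $L$, and $h$ is constant with
value $p$. In particular $r=0$.
\end{enumerate}
\end{theorem}

In Section~\ref{S:real} we show how restrictive this is when $r>0$.

\begin{theorem}\label{T:smooth}
If $r>0$, then $r=3$ and $Z$ is smooth. If in addition $C$ is singular, then $C=Z\cup S$,
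where $S$ is a binomial curve $x^\alpha y^\gamma=c$ tangent to $Z$, and the exponents of
$Z$ and $S$ are opposite. The pullback of $x^\alpha y^\gamma$ by $h$ has degree two, and
has a zero or a pole at each puncture.
\end{theorem}

Suppose that $r=3$ and $Z$ is smooth. Then $[t_1:t_2:t_3]$ identifies $L^\circ$ with the
line $t_1+t_2+t_3=0$ in the dense torus $T_0$ of $\P^2$. After scaling $x$ and $y$, the
formula~\eqref{E:h} defines a surjective homomorphism $T_0\to T$ with finite kernel
$\Gamma$. So $T=T_0/\Gamma$, and $Z$ is the image of this line. Let $R_i\subset T_0$ be
the subgroup which rescales only $t_i$. The next lemma takes the place of the genus
computation in~\cite[\S4]{BRS}.

\begin{lemma}\label{L:group}
Either $\Gamma\subset R_i$ for some $i$, or $\Gamma=\{[\pm1:\pm1:1]\}$.
\end{lemma}

\begin{proof}
If $\zeta\in\Gamma$ had three distinct coordinates, then the point
$[\zeta_2-\zeta_3:\zeta_3-\zeta_1:\zeta_1-\zeta_2]$ and its translate by $\zeta$ would
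both lie on $L^\circ$. But $h$ is injective. Hence $\Gamma\subset R_1\cup R_2\cup R_3$.
Suppose that $\Gamma$ has non trivial elements in two different $R_i$, say $[\zeta:1:1]$
and $[1:\zeta':1]$. Their product and their quotient each have two equal coordinates, so
$\zeta=\zeta'=-1$. This applies to every such pair, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Let $F$ define a toric polar Cremona transformation of the plane. There are four cases,
and $\sigma=0$ in the last three.

\subsubsection{$\sigma\neq0$}
By Proposition~\ref{P:exp}, after absorbing a monomial into $y$,
\[
  F\ =\ \prod_k(x-x_k)^{a_k}\cdot\exp\Bigl(y\prod_k(x-x_k)^{d_k}\Bigr)\,,
\]
with distinct $x_k\in\C^\times$, integers $d_k$, and $(a_k,d_k)\neq(0,0)$. Then
$\C(x,y)=\C(x,v)$ and
\[
  u\ =\ \sum_k(a_k+d_kv)\frac{x}{x-x_k}\,.
\]
This must have degree one in $x$ over $\C(v)$. So there is exactly one $x_k$, which gives
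family (7).

\subsubsection{$r=0$}
All components of $C$ are binomial. At least two directions occur, for otherwise $u$ and
$v$ would satisfy an affine relation. At a singular point, each tangent line belongs to a
single component and so has non zero weight. By Theorem~\ref{T:singular}(b), $C$ has
exactly one singular point $p$. Every component meets some other component, so all pass
through $p$. Any two meet only there, so their primitive direction vectors form a basis of
$\Z^2$.

We may thus assume that two components are $x=-1$ and $y=-1$. If there are no others, we
have family (1). Any other is $xy=1$ or $x=y$. These two meet twice, so only one occurs,
and after inverting $y$ if necessary, $F=(1+x)^a(1+y)^b(1-xy)^c$ with $abc\neq0$. In the
local coordinates $\xi=\log(-x)$ and $\eta=\log(-y)$, the map $E_p\to L$ is
\[
  \Bigl[\frac a\xi+\frac c{\xi+\eta}\,:\,\frac b\eta+\frac c{\xi+\eta}\Bigr]\ =\
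  \bigl[\eta\bigl((a+c)\xi+a\eta\bigr)\,:\,\xi\bigl(b\xi+(b+c)\eta\bigr)\bigr]\,.
\]
It has degree one, so the two quadrics share a factor. As $ab\neq0$, this factor is
neither $\xi$ nor $\eta$. Hence $(a+c)(b+c)=ab$, that is, $a+b+c=0$. This is family (4).

\subsubsection{$r>0$ and $C$ is smooth}
A binomial component is disjoint from $Z$. Write it as $\chi=c$, where $\chi$ is a
character of $T=T_0/\Gamma$. The restriction of $\chi$ to $L$ is not constant and takes
the value $c$ only at punctures. If it does so at $t_k=0$, then $\chi=(t_i/t_j)^e$ with
$\{i,j,k\}=\{1,2,3\}$. The equation $\chi=c$ then has $|e|$ distinct solutions on $L$, so
$e=\pm1$. Thus the component is $t_i+t_j=0$ and $\Gamma\subset R_k$. Two such curves with
different $k$ meet, so there is at most one.

If $\Gamma=\{[\pm1:\pm1:1]\}$, there is none. In the coordinates
$(x,y)=(t_1^2/t_3^2,\,t_2^2/t_3^2)$, the curve $Z$ is the conic of family (3). Otherwise
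we may number the $t_i$ so that $\Gamma\subset R_3$, say of order $d$, and the only
possible binomial component is $t_1+t_2=0$. In the coordinates $x=t_1/t_2$ and
$y=-(-t_3/t_2)^d$, this is $1+x=0$, and $Z$ is $(1+x)^d+y=0$. This is family (2).

\subsubsection{$r>0$ and $C$ is singular}
By Theorem~\ref{T:smooth} we may number the $t_i$ so that the character defining $S$ is
$(t_1t_2/t_3^2)^{\pm1}$. Tangency to $t_1+t_2+t_3=0$ then gives $S$ the equation
$t_3^2=4t_1t_2$. This character is trivial on $\Gamma$, so by Lemma~\ref{L:group},
$\Gamma$ is trivial or $\{[1:1:\pm1]\}$. In the first case the coordinates
$(t_1/t_3,\,t_2/t_3)$ give family (5). In the second, the coordinates
$(-t_1/t_2,\,t_3^2/t_2^2)$ give family (6).\medskip

The four cases are invariant under equivalence. Within a case, the families are told apart
by the number of components of $C$ or by the group $\Gamma$. This completes the
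proof.\qed

\section{Components and singular points}\label{S:singular}

We keep the notation of Section~\ref{SS:setup}. Let $\P^2$ be the projective closure of
the $(u,v)$-plane, and let $D$ be the union of $L$ and the lines $\ell_j=0$. Repeatedly
blow up points where $x$ is indeterminate, and then points where $y$ is indeterminate.
This gives a smooth surface $Y$ with birational morphisms
\[
  \pi\ \colon\ Y\to\P^2\qquad\mbox{and}\qquad H=(x,y)\ \colon\ Y\to\P^1\times\P^1\,.
\]
At every stage the total transform of $D$ contains all zeros and poles of $x$ and $y$. Its
components are smooth and pairwise transverse, since blowing up a point preserves this
property.

\begin{lemma}\label{L:exceptional}
No exceptional curve of $\pi$ is contracted by $H$ to a point of $T$.
\end{lemma}

\begin{proof}
Let $E$ arise from blowing up a point where, say, $x$ is indeterminate. A curve of zeros
of $x$ passes through that point. By transversality, its strict transform meets $E$ at a
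point lying on no third component of the total transform of $D$. So either $x$ has a zero
or a pole along $E$, or $x|_E$ vanishes at this point. In neither case is $x|_E$ a
constant in $\C^\times$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:singular}$]
(a) The components of $C$ are the curves in $T$ along which $u$ or $v$ has a pole. These
are the curves whose strict transform in $Y$ is mapped into $L$ by $\pi$. On the component
$G_k=0$ the ratio $[u:v]$ restricts to $[x\partial_xG_k:y\partial_yG_k]$, the direction of
its tangent line.

If the strict transform is mapped to a point $[\alpha:\gamma]$, then
$\alpha\,\dd x/x+\gamma\,\dd y/y$ vanishes on the component. Taking the residue at a place
where $x$ or $y$ has a zero shows that $[\alpha:\gamma]$ is rational, so the component is
binomial. The only other possibility is that the strict transform is that of $L$. This
occurs exactly when $H$ does not contract $L$, that is, when $r>0$. Then $h$ is birational
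onto a component $Z$. It is proper, as $x$ or $y$ has a zero or a pole at each puncture,
and so it is the normalization. The tangent direction of $Z$ varies, so $Z$ is not
binomial.

(b) Use the local coordinates $\xi=\log(x/x(p))$ and $\eta=\log(y/y(p))$, in which $(u,v)$
is the gradient of $\log F$. Let $\lambda_i(\xi,\eta)=0$ be the distinct tangent lines of
$C$ at $p$, with weights $e_i$. Taking the lowest order term of each $G_k$ gives
\begin{equation}\label{E:leading}
  (u,v)\ =\ \sum_ie_i\frac{\nabla\lambda_i}{\lambda_i}\ +\
  \mbox{terms without a pole along $E_p$}\,.
\end{equation}
Some $e_i$ is non zero, so $u$ or $v$ has a pole along $E_p$. Thus $\varphi_F$ maps $E_p$
into $L$. We claim that the image is not a point.

Suppose first that $H$ is an isomorphism over a neighborhood of $p$. Then the branches of
$C$ at $p$ lie in the total transform of $D$, so they are smooth and pairwise transverse.
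There are at least two, and every $e_i$ is non zero. By~\eqref{E:leading}, the ratio
$[u:v]$ on $E_p$ takes the value $[\nabla\lambda_i]$ at the point $\lambda_i=0$, and so it
is not constant.

Otherwise $H$ factors through the blowup of $p$~\cite[Prop.~V.5.3]{Ha}. The strict
transform of $E_p$ is then a curve in $Y$ which $H$ contracts to $p$. By
Lemma~\ref{L:exceptional}, $\pi$ does not contract it. This proves the claim.

Hence $E_p$ and $L$ define the same valuation of $\C(x,y)=\C(u,v)$. So $E_p\to L$ is an
isomorphism, and $(x,y)$ restricts to the constant $p$ on $L$.
\end{proof}

\section{The non binomial component}\label{S:real}

We prove Theorem~\ref{T:smooth}. Assume that $r>0$, and let $a$ be the exponent of $Z$. We
write $x$ and $y$ also for their pullbacks to $L$ by $h$.

\subsection{Special points}
On $L$, the forms $\dd x/x$ and $\dd y/y$ have at most simple poles, all at punctures.
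Each is therefore $(v\,\dd u-u\,\dd v)/(t_1\cdots t_r)$ times a binary form of degree
$r-2$. Since $u\,\dd x/x+v\,\dd y/y=\sum\dd t_i=0$, there is a binary form $N$ of degree
$r-3$ with
\begin{equation}\label{E:theta}
  \frac{\dd x}{x}\ =\ v\,\theta\,,\qquad \frac{\dd y}{y}\ =\ -u\,\theta\,,\qquad
  \theta\ :=\ \frac{N\cdot(v\,\dd u-u\,\dd v)}{t_1\cdots t_r}\,.
\end{equation}
As $\beta_i\neq0$, the form $N$ does not vanish at a puncture. By~\eqref{E:theta}, the
branch of $Z$ at $q\in L^\circ$ has tangent direction $q$ and multiplicity
$m_q=1+{\rm ord}_qN$. In particular, distinct branches have distinct directions.

Call $q\in L^\circ$ {\sl special} if $h(q)$ is a singular point of $C$. Every zero of $N$
is special.

\begin{lemma}\label{L:special}
\mbox{}
\begin{enumerate}
\item[(a)] If $q$ is special, then $C$ has a binomial component $S_q$ through $h(q)$, with
direction $q$ and exponent $-m_qa$. In particular $q$ is rational.
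\item[(b)] If a binomial component with direction $q$ contains a singular point $p$ of
$C$, then $q$ is special, $p=h(q)$, and the component is $S_q$.
\item[(c)] $C$ has at most one singular point.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{T:singular}(b), every tangent line at a singular point has weight zero. A
tangent line belongs to at most one branch of $Z$ and at most one binomial component, so
it belongs to one of each. This gives (a) and (b), and shows that every singular point is
$h(q)$ for a special $q$. If $q\neq q'$ are special, then $S_q$ meets $S_{q'}$, and by (b)
a common point equals both $h(q)$ and $h(q')$.
\end{proof}

If there is no special point, then $C$ is smooth and $N$ is constant, so $r=3$ and we are
done. Suppose from now on that there is one. Choose coordinates in which it is $q=[1:0]$
and $h(q)=(1,1)$, so that $S_q$ is $x=1$. The map~\eqref{E:h} is then defined over $\Q$.
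We also have the following.
\begin{equation}\label{E:Belyi}
  \begin{minipage}[c]{11cm}
  The function $x$ on $L$ has a zero or a pole at every puncture, and it takes the value
  $1$ exactly at the special points.
  \end{minipage}
\end{equation}
Indeed, $\beta_{i1}\neq0$ because $q$ is not a puncture, and every point of $Z\cap S_q$ is
singular on $C$.

\subsection{Real arcs}

\begin{lemma}\label{L:one}
There is only one special point.
\end{lemma}

\begin{proof}
Let $q'$ be another. Since $S_q$ and $S_{q'}$ meet only once, we may assume that
$q'=[0:1]$ and that $S_{q'}$ is $y=1$. Then~\eqref{E:Belyi} holds for $y$ as well. The
special points cut the circle $L(\R)$ into open arcs, which we call gaps.

Each gap $I$ contains at least two punctures. If not, choose integers $\alpha,\gamma$ so
that $[\alpha:\gamma]$ is the puncture in $I$ if there is one, and is an endpoint of $I$
otherwise. The form
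\[
  \dd\log(x^\alpha y^\gamma)\ =\ (\alpha v-\gamma u)\,\theta
\]
has no pole on the closure of $I$ and no zero in $I$. So $\log|x^\alpha y^\gamma|$ is
strictly monotone on the closure of $I$. But it vanishes at both ends.

Thus each gap contains an open arc $J$ between two consecutive punctures. None of $u$,
$v$, $N$ vanishes on $J$, so $\log|x|$ and $\log|y|$ are strictly monotone there.
By~\eqref{E:Belyi} both are infinite at the ends, so both map $J$ bijectively onto $\R$.
In particular $|x|=1$ somewhere on $J$. As $J$ contains no special point, $x=-1$ there,
and so $x<0$ on all of $J$. Likewise $y<0$. Hence
\[
  h(J)\ =\ \{(-e^s,-e^{f(s)})\,:\,s\in\R\}
\]
for a bijection $f\colon\R\to\R$, whose derivative is $-u/v$ by~\eqref{E:theta}.

Take one such arc in a gap where $uv>0$ and another in a gap where $uv<0$. The graphs of a
decreasing and an increasing bijection of $\R$ cross. So two points of $L^\circ$ that are
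not special have the same image under $h$. That image is a singular point of $Z$, a
contradiction.
\end{proof}

\subsection{Chebyshev polynomials}

\begin{lemma}\label{L:three}
There are exactly three punctures.
\end{lemma}

\begin{proof}
Put $\delta=r-1\geq2$ and $\tau=u/v$, and let $\tau_0<\dots<\tau_\delta$ be the punctures.
By Lemma~\ref{L:one}, $N$ is a constant multiple of $v^{r-3}$, so~\eqref{E:theta} reads
\[
  \frac{\dd x}{x}\ =\ \frac{c\,\dd\tau}{(\tau-\tau_0)\cdots(\tau-\tau_\delta)}\,,\qquad
  \frac{\dd y}{y}\ =\ -\tau\,\frac{\dd x}{x}\,.
\]
Thus $x-1$ vanishes to order $\delta$ at $\tau=\infty$, and by~\eqref{E:Belyi} nowhere
else. It follows that $P=(x+1)/(x-1)$ is a real polynomial in $\tau$ of degree $\delta$.
The roots of $P^2-1$ are exactly the $\delta+1$ punctures. As $P^2-1$ has degree
$2\delta$, its multiple roots account for all $\delta-1$ roots of $P'$. So $P$ is strictly
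monotone between consecutive punctures. It is therefore bounded by $1$ on
$[\tau_0,\tau_\delta]$, and takes the values $\pm1$ alternately at $\delta+1$ points.

By Chebyshev's alternation theorem, $\pm P$ is the Chebyshev polynomial of degree $\delta$
for this interval, and the $\tau_i$ are its extreme points. Hence
\[
  \cos\frac\pi\delta\ =\ \frac{\tau_0+\tau_\delta-2\tau_1}{\tau_\delta-\tau_0}\ \in\ \Q\,.
\]
Since $2\cos(\pi/\delta)$ is an algebraic integer in $[0,2)$, it is $0$ or $1$, and so
$\delta$ is $2$ or $3$.

Suppose that $\delta=3$. In a suitable affine coordinate $s$, the punctures are $\pm1$ and
$\pm2$, and $P=\pm(s^3-3s)/2$. Put
\[
  X\ =\ \frac{(s-1)^2(s+2)}{(s+1)^2(s-2)}\,,\qquad W\ =\ \frac{s^2-4}{s^2-1}\,.
\]
Then $x=X^{\pm1}$ and $s\,\dd X/X=-2\,\dd W/W$. So
$\dd y/y=\alpha\,\dd X/X+\gamma\,\dd W/W$ for some constants $\alpha,\gamma$. Its residues
at $s=-2$ and $s=-1$ are the integers $\alpha+\gamma$ and $-2\alpha-\gamma$. Hence
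$\alpha,\gamma\in\Z$, and $y$ is a constant multiple of $X^\alpha W^\gamma$. At both
points $s=\pm\sqrt3$ we have $(X,W)=(-1,-\frac12)$. These points have the same image under
$h$, so they are special, contradicting Lemma~\ref{L:one}.
\end{proof}

\begin{proof}[End of the proof of Theorem~$\ref{T:smooth}$]
We have $r=3$, so $m_q=1$. Only the branch at $q$ passes through the singular point of
$C$, so $Z$ is smooth. The curve $S=S_q$ is tangent to $Z$ and has exponent $-a$. The
function $x$ has degree $\delta=2$ on $L$ and satisfies~\eqref{E:Belyi}. By
Lemma~\ref{L:special}(b), any further binomial component is disjoint from $Z\cup S$. Being
disjoint from $S$, it has the form $x=c$. But then it meets $Z$, because $x$ takes the
value $c$ at some point of $L$, and this point is not a puncture.
\end{proof}

\section{Functions of more variables}\label{S:more}

Lemma~\ref{L:Horn} and Proposition~\ref{P:exp} hold in every dimension, but the rest of
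the proof is planar. We end with two examples that a classification in higher dimension
would have to include. The first comes from the discriminant of a quadratic form, which is
linear in each diagonal coefficient (compare~\cite{Ka}).

\begin{example}[Graphs]
Take a graph on the vertices $0,\dots,k$, with loops allowed except at $0$, and attach a
variable $z_{ij}$ to each edge. Let $M$ be the Hessian matrix of $Q=\sum z_{ij}s_is_j$,
and let $M_0$ be obtained from it by deleting row and column $0$. Assume that for general
$z$, the matrix $M$ is invertible and column $0$ of $M^{-1}$ has no zero entry.

Then $Q|_{s_0=1}$ has a unique critical point $s$, with no zero coordinate, and its
critical value is $\Phi=\det M/(2\det M_0)$. So $\partial\Phi/\partial z_{ij}=s_is_j$, and
$\varphi_\Phi(z)=(z_{ij}s_is_j/\Phi)$. This point lies in the orbit of $z$ under the torus
of rescalings $z_{ij}\mapsto\rho_i\rho_jz_{ij}$. Hence $\varphi_\Phi(z)$ determines that
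orbit. A rescaling multiplies $\Phi$ by $\rho_0^2$, so $\Phi$ divided by a suitable
Laurent monomial descends to the quotient torus. There its toric polar map is generically
injective, and hence birational.

The complete graph on four vertices gives family (3). A triangle with loops at $1$ and $2$
gives (5), and the graph with edges $01,02,12,13,23,33$ gives (6).
\end{example}

\begin{example}[A singular factor]
The function
\begin{multline*}
  \qquad\frac{(1+x_2)(1+x_3)}{1+x_1}+\frac{(1+x_1)(1+x_3)}{1+x_2}
   +\frac{(1+x_1)(1+x_2)}{1+x_3}\\ -2(1+x_1+x_2+x_3)\qquad
\end{multline*}
defines a toric polar Cremona transformation. To see this, define $r_0,\dots,r_3$ by
$\sum r_j=1$ and $r_0+r_i=x_i/(1+x_i)$ for $i=1,2,3$. Put $p_j=r_j^{-1}/\sum_kr_k^{-1}$
and $u_i=p_0+p_i$. Each of these three steps is birational, and
\[
  x_1\ =\ \frac{r_0+r_1}{r_2+r_3}\ =\ \frac{u_1}{1-u_1}\cdot\frac{p_2p_3}{p_0p_1}\,,
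\]
with symmetric formulas for $x_2$ and $x_3$. These have the form~\eqref{E:Horn} for the
ten affine functions $u_i$, $1-u_i$, and $-2p_j$, where $-2p_0=1-u_1-u_2-u_3$,
$-2p_1=-1-u_1+u_2+u_3$, and so on. The computation in~\eqref{E:dlog} shows that $u$ is the
toric polar map of
\[
  \frac{p_1p_2p_3}{p_0(1-u_1)(1-u_2)(1-u_3)}\ =\
  (1+x_1)(1+x_2)(1+x_3)\sum_{i<j<k}r_ir_jr_k\,.
\]
This is $-\frac14$ times the given function.

The numerator of this function is singular along the three lines $x_i=x_j=-1$, and two
factors of the denominator pass through each line. Lemma~\ref{L:one} excludes the
corresponding configuration in the plane.
\end{example}

\end{document}
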